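\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\mN}{{\mathbb N}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\bV}{{\bf V}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\End}{{\rm End}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\id}{{\rm id}}
\newcommand{\rR}{{\rm R}}
\newcommand{\co}{{\mathscr O}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cI}{{\mathscr I}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cN}{{\mathscr N}}
\newcommand{\cHom}{{\mathscr H}\!om}
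\newcommand{\cEnd}{{\mathscr E}\!nd}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\chE}{{\check E}}
\newcommand{\ox}{{\overline x}}
\newcommand{\oy}{{\overline y}}
\newcommand{\oz}{{\overline z}}

\begin{document}

\title{Purity and specialization of bounded ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}
Let $U$ be the complement of a simple normal crossing divisor $D$ in a smooth scheme over a perfect field of characteristic $p>0$. We give short proofs of the purity theorem and of the specialization theorem of Abbes and Saito for Galois torsors and $\ell$-adic sheaves on $U$. Purity follows from extending Taylor coefficients across codimension two. This argument needs no hypothesis on the inertia groups, so the conductor always bounds the ramification along the whole of $D$, with no blow-up and no resolution of singularities. The specialization is computed from a single central character of the fundamental group of a vector space.

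\section{Introduction}

\subsection{}
The theory of clean sheaves of Abbes and Saito \cite{AS} rests on two results about their notion of bounded ramification. The \emph{purity theorem} (\cite{AS} 7.19 and 8.9, with its consequences 7.22 and 8.11) passes from the generic points of the boundary to all its points. The \emph{specialization theorem} (\cite{AS} 8.19) describes the sheaves that appear on the boundary of a dilatation. We prove both, the first in a stronger form. We take definitions from \cite{AS}, but none of its results.

\subsection{}\label{setup}
Let $k$ be a perfect field of characteristic $p>0$ and $X$ a smooth separated $k$-scheme of finite type. Let $D$ be a simple normal crossing divisor on $X$ with components $D_1,\dots,D_m$, and $j\colon U=X-D\to X$ the inclusion. Fix $R=\sum r_iD_i$ with rational $r_i\geq0$. We write $P$ for the dilatation $(X\ast_kX)^{(R)}$ of the framed self-product, whose definition is recalled in §\ref{dil}. It comes with two projections $\pr_1,\pr_2\colon P\to X$, a diagonal $\delta\colon X\to P$ and a dense open immersion $j^{(R)}\colon U\times_kU\to P$. It is regarded as an $X$-scheme through $\pr_2$.

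Let $V$ be a Galois torsor over $U$, that is, an \'etale torsor under a finite constant group $G$. The isomorphisms of torsors $\pr_2^*V\to\pr_1^*V$ form a finite \'etale covering $W=(V\times_kV)/G$ of $U\times_kU$. Let $\pi\colon Z\to P$ be the normalization of $P$ in $W$. The identity of $V$ gives a morphism $U\to W$. Since $X$ is normal, it extends to a lifting $\varepsilon\colon X\to Z$ of $\delta$. The ramification of $V$ at $x\in X$ is \emph{bounded by $R+$} if $\pi$ is \'etale at $\varepsilon(x)$ (\cite{AS} 7.3).

Fix a prime $\ell\neq p$, a finite local $\mZ_\ell$-algebra $\Lambda$ and a non-trivial character $\psi\colon\mF_p\to\Lambda^\times$. Let $\cF$ be a locally constant constructible sheaf of $\Lambda$-modules on $U$, and put $\cH(\cF)=\cHom(\pr_2^*\cF,\pr_1^*\cF)$. The ramification of $\cF$ at $x$ is \emph{bounded by $R+$} if the base change morphism
\begin{equation}\label{alpha}
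\alpha\colon\delta^*j^{(R)}_*\cH(\cF)\to j_*\cEnd(\cF)
\end{equation}
is bijective at a geometric point above $x$ (\cite{AS} 8.3; the other forms of this definition are recovered in \ref{dict}). In both settings, \emph{bounded along $D$} means bounded at every point of $X$.

\begin{teo}\label{A}
Let $x\in X$. If the ramification of $V$ (resp.\ $\cF$) is bounded by $R+$ at the generic point of each component of $D$ through $x$, then it is bounded by $R+$ at $x$.
\end{teo}

\subsection{}
Abbes and Saito prove this when every inertia group has a normal $p$-Sylow subgroup. They deduce, assuming a strong form of resolution of singularities, that the conductor bounds the ramification after a suitable modification $X'\to X$ (\cite{AS} 7.22 and 8.11). The conductor is by definition the least $R$ that gives a bound at the generic points of $D$. So \ref{A} yields these two statements unconditionally, with $X'=X$. It also shows that the first of the two conditions defining cleanliness (\cite{AS} 8.23) always holds.

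\subsection{}\label{spec}
Suppose now that $R$ has integral coefficients. Then $E=P\times_XR$ is a vector bundle over $R$; let $\chE$ be its dual. For a separated morphism of finite type $Y\to X$, an index $Y$ denotes base change to $Y$. The \emph{specialization} of a sheaf $\mathscr K$ on $U\times_kU_Y$ is
\[
\nu_R(\mathscr K,Y)=(j^{(R)}_{Y*}\mathscr K)|E_Y,\qquad\text{where } j_Y^{(R)}\colon U\times_kU_Y\to P_Y .
\]
A constructible sheaf on a vector bundle is \emph{additive} if its restriction to each geometric fiber is isomorphic to all its translates. Its \emph{Fourier dual support} is the set of points of the dual bundle at which its Fourier--Deligne transform has a non-zero stalk.

\begin{teo}\label{B}
Assume that $R$ has integral coefficients and that the ramification of $\cF$ along $D$ is bounded by $R+$. Let $Y\to X$ be as in \ref{spec}.

{\rm(i)} The sheaf $\nu_R(\cH(\cF),X)$ is additive. Its Fourier dual support $S$ is closed in $\chE$ and, with its reduced structure, finite over $R$.

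{\rm(ii)} The sheaf $\nu_R(\cF\boxtimes\Lambda,Y)$ is additive, and its Fourier dual support lies in the inverse image $S_Y\subset\chE_Y$ of $S$.

{\rm(iii)} If $Y$ is normal, $U_Y$ is dense in $Y$ and $\cF|U_Y$ is constant, then $\nu_R(\cF\boxtimes\Lambda,Y)$ is locally constant and its Fourier dual support equals $S_Y$.
\end{teo}

This is (\cite{AS} 8.19). By \ref{A}, it is enough to check its hypothesis at the generic points of $D$.

\subsection{}
Where $\pi$ is \'etale, a function on $Z$ has a Taylor expansion along $\varepsilon(X)$. The coefficients are sections of vector bundles on $X$, so they extend across codimension two. The extended expansion retracts the completed local ring of $Z$ onto that of $P$, and this forces $\pi$ to be \'etale. This is the whole proof of \ref{A} for torsors. It replaces the Zariski--Nagata theorem, the induction on nilpotent groups, Abhyankar's lemma, log-smooth descent, the ramification filtration of local fields and the Zariski--Riemann spaces used in \cite{AS}.

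For \ref{B}, we apply composition of homomorphisms to the stalks at the origin of a fiber of $E$. This shows that the monodromy of every specialization is given by one character, with values in the center of the local endomorphism algebra of $\cF$. Its idempotents give a formula \eqref{formula} from which the three assertions are read off. We need no group scheme structure on the boundary of $Z$, no Fourier inversion, no auxiliary blow-up and no valuative criterion.

\subsection{}
The idea of extending derivatives across codimension two to build a retraction goes back to Zariski's proof of the purity of the branch locus \cite{Z}; see also Altman and Kleiman \cite{AK}. Here it is applied along a section, and the base $P$ may be singular. Taylor expansions also underlie Xiao's study of the ramification filtration \cite{X}. For commutative coefficients, R\"ulling and S.~Saito have proved purity theorems and their link with dilatations in the setting of reciprocity sheaves \cite{RS1,RS3}. We know of no earlier proof of \ref{A} for arbitrary $G$.

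The dilatations, their groupoid structure, the idea of deducing additivity from composition, and the additivity in \ref{B}(i) are due to T.~Saito \cite{S1}, who developed a non-logarithmic version in \cite{S2}. Proposition \ref{cover} is (\cite{AS} 7.13), and a short proof of it is hinted at in (\cite{AS} 7.14). From \cite{AS} we also keep the idea of proving that $S$ is closed on a finite covering of $X$. The fact that a linear form with a pole gives a ramified Artin--Schreier covering serves the same purpose in \cite{S1} and (\cite{AS} 3.13). Lemma \ref{prim} is classical. We do not discuss the other properties of boundedness established in \cite{AS}, such as descent and comparison with local fields, nor the Riemann--Roch conjecture stated there.

\subsection{}
Section \ref{prel} contains the extension lemma behind \ref{A}. Section \ref{add} treats Artin--Schreier sheaves on vector bundles, and §\ref{dil} describes $P$. Torsors are studied in §\ref{tors} and sheaves in §\ref{sheaves}.

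\section{Notation and preliminaries}\label{prel}

\subsection{}
All $k$-schemes, apart from localizations and geometric fibers, are separated and of finite type. Geometric points have algebraically closed residue fields, and $T_{(\overline t)}$ denotes a strict localization. Sheaves are \'etale sheaves. On a connected normal scheme, a locally constant constructible sheaf is the same as a continuous representation of the fundamental group on a finitely generated discrete $\Lambda$-module; such a representation has finite image. Since $\Lambda$ is local and $p$ is invertible in it, $\psi(a)-1$ is a unit for every $a\neq0$. The assertions to be proved can be checked on each connected component of $X$, so we assume $X$ connected, of dimension $d$.

\subsection{}\label{facts}
Besides the elementary theory of \'etale morphisms and sheaves, we use the following standard facts.

(a) The completion of a local ring of a normal $k$-scheme is a domain (\cite{EGA} 7.8.3).

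(b) Direct image by a quasi-compact open immersion commutes with smooth base change (\cite{SGA4} XVI 1.2).

(c) If $T$ is normal and connected, the absolute Galois group of its function field surjects onto $\pi_1(T)$ (\cite{SGA1} V 8.2).

(d) Let $\cL_\psi(f)$ be the Artin--Schreier sheaf of a function $f$. If $f$ is a linear form on $\mA^d$ over an algebraically closed field and $N$ is a finitely generated $\Lambda$-module, then $\rR\Gamma_c(\mA^d,\cL_\psi(f)\otimes N)$ is $0$ for $f\neq0$ and $N(-d)[-2d]$ for $f=0$. By proper base change, the stalk of the Fourier--Deligne transform of a sheaf $\cN$ at a linear form $f$ on a geometric fiber $E_\ox$ is $\rR\Gamma_c(E_\ox,\cN\otimes\cL_\psi(f))$. See (\cite{L} §1.2).

\begin{lem}\label{taylor}
Let $X'=\Spec(A)$ be a normal integral $k$-scheme and $P'=\Spec(C)$ an $X'$-scheme of finite type with a section $\delta$. Let $\pi\colon Z'=\Spec(B)\to P'$ be a finite morphism with $Z'$ normal, and $\varepsilon\colon X'\to Z'$ a lifting of $\delta$. Assume that:

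{\rm(i)} the ideal $J_1$ of $\delta$ is the first term of a decreasing sequence of ideals $J_n$ of $C$ which defines the $J_1$-adic topology, and each $C/J_n$ is a finite free $A$-module;

{\rm(ii)} $\pi$ is \'etale at $\varepsilon(x)$ for every point $x$ of codimension $\leq1$ in $X'$.

Then $\pi$ is \'etale at every point of $\varepsilon(X')$.
\end{lem}

Let $X_0\subset X'$ be the open set of points $x$ such that $\pi$ is \'etale at $\varepsilon(x)$. The scheme $P_n=\Spec(C/J_n)$ is a nilpotent thickening of $\delta(X')$. By the infinitesimal lifting property, $\varepsilon|X_0$ extends uniquely to a $P'$-morphism $P_n|X_0\to Z'$. The complement of $X_0$ has codimension $\geq2$, the ring $A$ is normal and $C/J_n$ is free over $A$. Hence $\Gamma(P_n|X_0,\co)=C/J_n$. We thus obtain compatible homomorphisms of $C$-algebras
\[
B\to C/J_n\qquad(n\geq1),
\]
the first of which is $\varepsilon^*$.

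Let $x\in X'$. Every power of the prime ideal of $\delta(x)$ contains some $J_n$. Passing to the limit, we therefore get a retraction $r$ of the finite homomorphism
\[
\widehat\co_{P',\delta(x)}\to\widehat\co_{Z',\varepsilon(x)} .
\]
Suppose that $b\neq0$ lies in the kernel of $r$, and take a monic equation of least degree for $b$ over $\widehat\co_{P',\delta(x)}$. Applying $r$ shows that its constant term vanishes. As $\widehat\co_{Z',\varepsilon(x)}$ is a domain by \ref{facts}(a), we can divide the equation by $b$, a contradiction. So the two completed local rings are isomorphic, and $\pi$ is flat and unramified at $\varepsilon(x)$. \qed

\section{Additive sheaves on vector bundles}\label{add}

\subsection{}\label{vs}
Let $\kappa$ be an algebraically closed field of characteristic $p$ and $L=\mA^d_\kappa$. Denote by $q_1,q_2,\mu\colon L\times L\to L$ the projections and the addition. A continuous homomorphism $\rho$ from $\pi_1(L,0)$ to a discrete commutative group is called \emph{primitive} if
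\begin{equation}\label{primitive}
\rho(\mu_*\gamma)=\rho(q_{1*}\gamma)\,\rho(q_{2*}\gamma)\qquad\text{for all }\gamma\in\pi_1(L\times L,0).
\end{equation}
For a function $f$ on a connected scheme, let $\chi_f$ be the $\mF_p$-valued character of the covering $w^p-w=f$. We fix its sign so that $\cL_\psi(f)$ has monodromy $\psi\circ\chi_f$.

\begin{lem}\label{prim}
Every primitive character $\pi_1(L,0)\to\mF_p$ is $\chi_f$ for a unique linear form $f$.
\end{lem}

Call a polynomial \emph{reduced} if none of its monomials, including the constant one, is a $p$-th power. By Artin--Schreier theory, the characters of the fundamental group of an affine space over $\kappa$ are the polynomials modulo those of the form $g^p-g$. Each class has exactly one reduced representative. Indeed, $c^pv^{pa}$ is equivalent to $cv^a$, constants are equivalent to $0$, and the leading monomial of $g^p-g$ is a $p$-th power if $g$ is not constant.

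If $f(v)$ is reduced, so is $f(v+v')-f(v)-f(v')$. Hence, if $\chi_f$ is primitive, this polynomial is zero. Differentiating with respect to $v'$ at $v'=0$ shows that the partial derivatives of $f$ are constant. So $f$ differs from its linear part by a $p$-th power. This difference is reduced, hence zero. \qed

\begin{prop}\label{idem}
Let $\fA_0$ be a commutative $\Lambda$-algebra and $\rho\colon\pi_1(L,0)\to\fA_0^\times$ a primitive homomorphism. There are orthogonal idempotents $e_f\in\fA_0$, indexed by the linear forms $f$ on $L$, almost all zero and of sum $1$, such that $\rho(\gamma)e_f=\psi(\chi_{-f}(\gamma))e_f$ for all $\gamma$ and $f$.
\end{prop}

Pulling back \eqref{primitive} by $v\mapsto(nv,v)$, we see by induction that $\rho\circ[n]_*=\rho^n$, where $[n]$ is multiplication by $n$ on $L$. Since $[p]=0$, the image $H$ of $\rho$ is a finite commutative group killed by $p$. The idempotents
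\[
\frac1{|H|}\sum_{h\in H}\psi(\chi(h))^{-1}h,\qquad\chi\in\Hom(H,\mF_p),
\]
are orthogonal, have sum $1$, and $H$ acts on them through $\psi\circ\chi$. The characters $\chi\circ\rho$ are distinct and primitive, so \ref{prim} applies to them. \qed

\begin{lem}\label{extend}
Let $T$ be a normal integral $k$-scheme with function field $K$, $L$ a vector bundle over $T$, and $\cN$ a locally constant constructible sheaf on $L$. Suppose that
\[
\cN|L_K\simeq\bigoplus_i\cL_\psi(-f_i)\otimes N_i,
\]
where the $f_i$ are linear forms on $L_K$ and the $N_i$ are non-zero $\Lambda$-modules. Then the $f_i$ extend to linear forms on $L$, and the isomorphism extends to $L$.
\end{lem}

Let $f$ be one of the $f_i$. The kernel of $\pi_1(L_K)\to\pi_1(L)$ acts trivially on each summand. Since $N_i\neq0$ and $\psi(a)-1$ is a unit for $a\neq0$, this kernel is killed by $\chi_f$. By \ref{facts}(c), the covering $w^p-w=f$ then extends to an \'etale covering of $L$.

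Let $t\in T$ be a point of codimension one, with uniformizer $\varpi$. Suppose that $f$ has a pole of order $n>0$ along the fiber $L_t$. A root $w$ exists in an unramified extension of the discrete valuation defined by $L_t$, and it has valuation $-n/p$. Thus $p$ divides $n$, and $(\varpi^{n/p}w)^p$ has the same reduction as $\varpi^nf$. This reduction is a non-zero linear form on $L_t$. Its differential over $\kappa(t)$ is not zero, so it cannot be a $p$-th power in a separable algebraic extension of the function field of $L_t$. This is a contradiction.

Hence $f$ has no pole in codimension one, and it extends because $T$ is normal. The isomorphism extends by \ref{facts}(c). \qed

\section{Dilatations}\label{dil}

\subsection{}\label{frame}
The framed self-product $Q=X\ast_kX$ is the affine $(X\times_kX)$-scheme described as follows. Let $\Spec(A_1)$ and $\Spec(A_2)$ be open in $X$, with $D_i$ defined by $t_i\in A_1$ and by $s_i\in A_2$. The ring of $Q$ over their product is
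\[
(A_1\otimes_kA_2)[w_1^{\pm1},\dots,w_m^{\pm1}]/(t_i\otimes1-w_i(1\otimes s_i))_{1\leq i\leq m}.
\]
We recall its standard properties (\cite{KS} §4.2). Both projections $Q\to X$ are smooth, and the inverse image of $U$ under either one is $U\times_kU$. The diagonal lifts to a closed immersion $\delta_Q\colon X\to Q$ with conormal sheaf $\Omega^1_{X/k}(\log D)$. Taking $A_1=A_2$ and $s_i=t_i$, its ideal $\cI$ is generated by the $g\otimes1-1\otimes g$ and the $w_i-1$.

By definition, $P$ is the spectrum of the $\co_Q$-algebra
\begin{equation}\label{algebra}
\sum_{n\geq0}\pr_2^*\co_X(\lfloor nR\rfloor)\cdot\cI^n
\end{equation}
of functions on $U\times_kU$. Over $Q-\delta_Q(X)$, the scheme $P$ is the complement of the inverse image of the support of $R$.

\subsection{}\label{chart}
Each $x\in X$ has an affine open neighborhood $X'=\Spec(A)$ with the following properties. It meets only the $D_i$ through $x$, and each $D_i$ has an equation $t_i\in A$. Moreover, there are an affine open neighborhood $Q'\subset\pr_2^{-1}(X')$ of $\delta_Q(X')$ and an \'etale $X'$-morphism $u\colon Q'\to\mA^d_{X'}$ such that $\delta_Q(X')$ is the inverse image of the zero section. The latter is the local form of a section of a smooth morphism.

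Write $t=\prod t_i$, and $t^{R'}=\prod t_i^{n_i}$ for an integral divisor $R'=\sum n_iD_i$. Since $u$ is flat, the ring of $P'=P\times_QQ'$ is
\begin{equation}\label{local}
C=\Gamma(Q',\co)\otimes_{A[u]}C_0,\qquad C_0=\bigoplus_{a\in\mN^d}A\cdot t^{-\lfloor|a|R\rfloor}u^a,
\end{equation}
where $u=(u_1,\dots,u_d)$ and $|a|=\sum a_i$.

\begin{lem}\label{filt}
The scheme $P$ is normal and of finite type over $k$. The ideals $J_n\subset C$ generated by the terms of \eqref{local} with $|a|\geq n$ satisfy condition {\rm\ref{taylor}(i)}.
\end{lem}

Choose an integer $\lambda\geq1$ such that $\lambda R$ is integral. A basis element of $C_0$ of degree $n\geq\lambda$ is the product of basis elements of degrees $\lambda$ and $n-\lambda$. So $C_0$ is finitely generated, and $J_{\lambda n}\subset J_1^n\subset J_n$. Since $\Gamma(Q',\co)/(u)^n=A[u]/(u)^n$, the quotient $C/J_n$ is the free $A$-module formed by the terms with $|a|<n$. In particular $J_1$ is the ideal of $\delta$.

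Finally, $C_0$ is the subring of the normal ring $A[1/t][u]$ on which the valuations
\[
\sum_ac_au^a\mapsto\min_a\,(\ord_{D_i}(c_a)+|a|r_i),\qquad x\in D_i,
\]
are non-negative. So $C_0$ is normal, and so is the \'etale $C_0$-algebra $C$. Away from $\delta_Q(X)$, the scheme $P$ is open in $Q$. \qed

\subsection{}
For the rest of this section, $R$ has integral coefficients. Then $C_0=A[u_1/t^R,\dots,u_d/t^R]$ is a polynomial ring, so $\pr_2\colon P\to X$ is smooth. The scheme $E=P\times_XR$ lies over $\delta_Q(X)$, and \eqref{local} identifies it with the vector bundle
\[
\bV(\Omega^1_{X/k}(\log D)\otimes\co_X(R))\times_XR,\qquad\bV=\Spec\,\Sym .
\]
Its linear forms are locally the classes of $h/\pr_2^*t^R$ for $h\in\cI$, and its zero section is $\delta|R$. In $P\times_XP$, the first factor maps to $X$ by $\pr_2$ and the second by $\pr_1$. We denote the projections to the factors by $q_1,q_2$.

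\begin{prop}\label{groupoid}
The projections $\pr_1,\pr_2\colon P\to X$ are smooth and agree on $E$. The map $(x_1,x_2,x_3)\mapsto(x_1,x_3)$ on $U^3$ extends to a smooth morphism $\mu\colon P\times_XP\to P$. Over $R$, it induces the addition $E\times_RE\to E$.
\end{prop}

Consider morphisms $a,b\colon T\to X$ under which $D$ pulls back to a Cartier divisor. Write $a\sim b$ if the following conditions hold:
\begin{itemize}
\item[(1)] $a^*D_i=b^*D_i$ for all $i$;
\item[(2)] $a$ and $b$ agree on the subscheme $R_T=a^*R=b^*R$;
\item[(3)] $a^*t_i/b^*t_i=1$ on $R_T$, for local equations $t_i$ of the $D_i$.
\end{itemize}
Condition (1) says that $(a,b)$ lifts to $Q$. Conditions (2) and (3) then say that $\cI\co_T\subset\co_T(-R_T)$. By \eqref{algebra}, $(a,b)$ lifts to $P$ if and only if $a\sim b$, and the lifting is unique.

Clearly $\sim$ is an equivalence relation. Symmetry gives an involution of $P$ exchanging the projections, so $\pr_1$ is smooth. Condition (2) shows that they agree on $E$. Transitivity, applied to the three maps $a\sim b\sim c$ from $P\times_XP$ to $X$, gives $\mu$. The morphism
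\[
(\mu,q_2)\colon P\times_XP\to P\times_{\pr_2,X,\pr_2}P
\]
is an isomorphism, because both sides are smooth over $X$ and classify triples of equivalent maps. So $\mu$ is a base change of $\pr_2$, and is smooth.

For $h=g\otimes1-1\otimes g$ we have $\mu^*h=q_1^*h+q_2^*h$. For $h=w_i-1$, the same identity holds up to the term $q_1^*h\cdot q_2^*h$, which is divisible by $c^*t^{2R}$. Divide by $c^*t^R$ and restrict to $E\times_RE$, where $b^*t^R/c^*t^R=1$ by (3). We find that $\mu^*f=q_1^*f+q_2^*f$ for a generating family of linear forms $f$ on $E$. \qed

\section{Ramification of Galois torsors}\label{tors}

\subsection{}\label{proofA}
We prove \ref{A} for a torsor $V$. Take a chart \ref{chart} at $x$ and put $Z'=Z\times_PP'$. This scheme is normal, and finite over $P'$. Condition \ref{taylor}(i) holds by \ref{filt}. A point of $X'$ of codimension $\leq1$ either lies in $U$ or is the generic point of a component of $D$ through $x$. In the first case $\pi$ is \'etale at its image under $\varepsilon$ because $W$ is \'etale over $U\times_kU$; in the second, by hypothesis. So \ref{taylor} shows that $\pi$ is \'etale at $\varepsilon(x)$. \qed

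\subsection{}\label{degree}
Let $Z_0\subset Z$ be the open subscheme on which $\pi$ is \'etale. For a geometric point $\oz$ of $P$, the scheme $P^\circ_\oz=P_{(\oz)}\times_XU$ is normal and connected. The pull-back of $Z$ to $P_{(\oz)}$ is the disjoint union of the strict localizations of $Z$ at the points above $\oz$. Each of them is integral and finite over the normal scheme $P_{(\oz)}$. It is therefore isomorphic to $P_{(\oz)}$ exactly when its degree is one. Thus a point of $Z$ above $\oz$ lies in $Z_0$ if and only if the corresponding connected component of $W|P^\circ_\oz$ has degree one. In particular, $\oz$ lies over $\pi(Z_0)$ if and only if $\pr_1^*V$ and $\pr_2^*V$ are isomorphic over $P^\circ_\oz$.

Now let $\ox$ be a geometric point above $x\in X$, and put $U_\ox=X_{(\ox)}\times_XU$. The morphisms $\pr_1,\pr_2\colon P^\circ_{\delta(\ox)}\to U_\ox$ are retractions of $\delta$. Choose a base point in $U_\ox$, and put $\Pi=\pi_1(P^\circ_{\delta(\ox)})$ and $\Pi_0=\pi_1(U_\ox)$. Let $\rho_V\colon\Pi_0\to G$ be a homomorphism defining $V|U_\ox$.

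\begin{lem}\label{crit}
The ramification of $V$ at $x$ is bounded by $R+$ if and only if $\rho_V\circ\pr_{1*}=\rho_V\circ\pr_{2*}$ on $\Pi$.
\end{lem}

The fiber of $W$ at the base point is $G$, on which $\gamma\in\Pi$ acts by
\[
g\mapsto\rho_V(\pr_{1*}\gamma)\,g\,\rho_V(\pr_{2*}\gamma)^{-1}.
\]
The component corresponding to $\varepsilon(\ox)$ is the orbit of $1$. By \ref{degree}, the bound holds if and only if this orbit is a single point. \qed

\begin{prop}\label{cover}
Assume that $R$ has integral coefficients and that the ramification of $V$ along $D$ is bounded by $R+$. Then $\pi(Z_0)$ contains $E$.
\end{prop}

The open set $\Omega=\pi(Z_0)$ contains $\delta(X)$. The morphism $\mu\circ(\pi\times\pi)\colon Z_0\times_XZ_0\to P$ is smooth by \ref{groupoid}. So it has a section over the strict localization of $P$ at any point of its image. Over $W\times_UW$, the two universal isomorphisms compose to an isomorphism between the pull-backs of $\pr_2^*V$ and $\pr_1^*V$ under this morphism. By \ref{degree}, it follows that $\mu(\Omega\times_X\Omega)\subset\Omega$.

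Hence $\Omega$ cuts out, on each geometric fiber of $E$, a non-empty open subset $\Omega'$ stable under addition. For any rational point $e$ of that fiber, the open sets $\Omega'$ and $e-\Omega'$ meet. So $e\in\Omega'$. \qed

\section{Ramification of $\ell$-adic sheaves}\label{sheaves}

\subsection{}
Let $M$ be a stalk of $\cF$, and let $V_\cF$ be the connected Galois torsor over $U$ whose group is the image of $\pi_1(U)$ in $\Aut(M)$.

\begin{prop}\label{dict}
For a geometric point $\ox$ above $x\in X$, the following are equivalent:

{\rm(i)} the stalk $\alpha_\ox$ of \eqref{alpha} is bijective;

{\rm(ii)} the image of $\alpha_\ox$ contains the identity of $\cF$;

{\rm(iii)} the ramification of $V_\cF$ at $x$ is bounded by $R+$;

{\rm(iv)} some Galois torsor trivializing $\cF$ has ramification bounded by $R+$ at $x$.
\end{prop}

We use the notation of \ref{degree}. Let $\rho_\cF\colon\Pi_0\to\Aut(M)$ be the monodromy of $\cF|U_\ox$. The map $\alpha_\ox$ is the inclusion $\End(M)^\Pi\subset\End(M)^{\Pi_0}$, where $\gamma\in\Pi$ acts by $a\mapsto\rho_\cF(\pr_{1*}\gamma)\,a\,\rho_\cF(\pr_{2*}\gamma)^{-1}$. So (ii) means that $\rho_\cF\circ\pr_{1*}=\rho_\cF\circ\pr_{2*}$. By \ref{crit}, this is (iii). If it holds, $\Pi$ and $\Pi_0$ have the same image in the automorphisms of $\End(M)$, which gives (i). The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) are clear. If $V$ trivializes $\cF$, then $\ker\rho_V\subset\ker\rho_\cF$, so (iv)$\Rightarrow$(iii) by \ref{crit}. \qed

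\medskip

Together with \ref{proofA}, this completes the proof of Theorem \ref{A}.

\subsection{}\label{general}
From now on we make the assumptions of \ref{B}, and we take $V=V_\cF$ in §\ref{tors}. To treat all the specializations at once, let $\cG$ be a locally constant constructible sheaf on $U_Y$ and put
\[
\cN(\cG)=j^{(R)}_{Y*}\cHom(\pr_2^*\cG,\pr_1^*\cF),
\]
a sheaf on $P_Y$. Its restriction to $E_Y$ is $\nu_R(\cF\boxtimes\Lambda,Y)$ if $\cG=\Lambda$, and $\nu_R(\cH(\cF),X)$ if $Y=X$ and $\cG=\cF$. For a geometric point $\oy$ of $R_Y$ with image $\ox$ in $R$, put
\[
\fA=\End(\cF|U_\ox),\qquad N=\Gamma(Y_{(\oy)}\times_XU,\cHom(\cG,\cF|U_Y)).
\]
Composition makes $N$ a left $\fA$-module. If $Y=X$ and $\cG=\cF$, then $N=\fA$.

\begin{lem}\label{lisse}
\'Etale locally near $E_Y$, the sheaf $\cN(\cG)$ is isomorphic to the pull-back from $Y$ of $j_{Y*}\cHom(\cG,\cF|U_Y)$. In particular, it is constructible on $E_Y$ and locally constant on $E_\oy$. Restriction to the diagonal identifies its stalk at the origin of $E_\oy$ with $N$.
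\end{lem}

By \ref{dict} and \ref{cover}, the image of the \'etale morphism $Z_0\times_XY\to P_Y$ contains $E_Y$. The universal isomorphism of torsors over $W$ induces an isomorphism $\pr_2^*\cF\simeq\pr_1^*\cF$ over $W$, which is the identity along $\varepsilon(U)$. So on $W\times_UU_Y$, the sheaf $\cHom(\pr_2^*\cG,\pr_1^*\cF)$ is the pull-back of $\cHom(\cG,\cF|U_Y)$. Since $Z_0\times_XY\to Y$ is smooth, \ref{facts}(b) gives the first assertion. The resulting bijection from $N$ to the stalk at $\varepsilon_Y(\oy)$ is given by pull-back. Restriction along the section $\varepsilon_Y$ is a left inverse of it, hence its inverse. \qed

\begin{prop}\label{structure}
Let $\ox$ be a geometric point of $R$. There are central orthogonal idempotents $e_f\in\fA$, indexed by the linear forms $f$ on $E_\ox$, almost all zero and of sum $1$, with the following property. For all $Y$ and $\cG$, and every lifting $\oy$ of $\ox$ to $Y$,
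\begin{equation}\label{formula}
\cN(\cG)|E_\oy\simeq\bigoplus_f\cL_\psi(-f)\otimes e_fN .
\end{equation}
\end{prop}

We identify $E_\oy$ with $E_\ox$. By \ref{lisse}, the group $\pi_1(E_\ox,0)$ acts on $N$, and in particular on $\fA$. Put $\rho(\gamma)=\gamma\cdot1\in\fA$. This does not depend on $Y$ or $\cG$.

On $U\times_kU\times_kU_Y$, composition of homomorphisms gives a pairing
\[
\cHom(\pr_2^*\cF,\pr_1^*\cF)\otimes\cHom(\pr_3^*\cG,\pr_2^*\cF)\to\cHom(\pr_3^*\cG,\pr_1^*\cF).
\]
Take its direct image to $P\times_XP_Y$. The morphism $\mu_Y\colon P\times_XP_Y\to P_Y$ is smooth, so by \ref{facts}(b) the direct image of the target is $\mu_Y^*\cN(\cG)$. We obtain a pairing
\[
q_1^*j^{(R)}_*\cH(\cF)\otimes q_2^*\cN(\cG)\to\mu_Y^*\cN(\cG).
\]
Restrict it to the fiber $E_\ox\times E_\ox$. There the three sheaves are locally constant, and $\mu_Y$ is the addition by \ref{groupoid}. Restricting to the triple diagonal shows that its stalk at the origin is the module structure $\fA\otimes N\to N$. This map is therefore equivariant:
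\begin{equation}\label{equiv}
(q_{1*}\gamma\cdot a)(q_{2*}\gamma\cdot n)=\mu_*\gamma\cdot(an)
\end{equation}
for $a\in\fA$, $n\in N$ and $\gamma\in\pi_1(E_\ox\times E_\ox,0)$.

We use \eqref{equiv} three times.
\begin{itemize}
\item[(1)] Take a loop in the first axis and $a=1$. This gives $\gamma\cdot n=\rho(\gamma)n$ for all $\gamma\in\pi_1(E_\ox,0)$. The case $N=\fA$ shows that $\rho$ is a continuous homomorphism to $\fA^\times$.
\item[(2)] Take a loop in the second axis, $N=\fA$ and $n=1$. This gives $a\rho(\gamma)=\gamma\cdot a=\rho(\gamma)a$. So $\rho$ takes its values in the center of $\fA$.
\item[(3)] Take $N=\fA$ and $a=n=1$. This shows that $\rho$ is primitive.
\end{itemize}
Apply \ref{idem} to the center of $\fA$. By (1), the decomposition $N=\bigoplus e_fN$ is \eqref{formula}. \qed

\subsection{}
We can now prove Theorem \ref{B}. Over an algebraically closed field, $\cL_\psi(f+c)\simeq\cL_\psi(f)$ for every constant $c$. So the right side of \eqref{formula} is isomorphic to its translates, and all the specializations are additive. By \ref{facts}(d), the Fourier dual support of $\cN(\cG)|E_Y$ has geometric fiber
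\[
\{f\ ;\ e_fN\neq0\}
\]
at $\oy$. The case $N=\fA$ shows that the geometric fiber of $S$ at $\ox$ is $\{f\ ;\ e_f\neq0\}$. This proves (ii).

Under the hypotheses of (iii), the sheaf $j_{Y*}(\cF|U_Y)$ is locally constant, because $Y$ is normal. By \ref{lisse}, so is $\nu_R(\cF\boxtimes\Lambda,Y)$. Moreover, $Y_{(\oy)}\times_XU$ is non-empty and connected, so for $\cG=\Lambda$ the module $N$ is a stalk of $\cF|U_\ox$. Since $U_\ox$ is connected, $\fA$ acts faithfully on this stalk. Thus $e_fN\neq0$ if and only if $e_f\neq0$, which proves (iii).

It remains to show that $S$ is closed and finite over $R$. Let $Y$ be the normalization of $X$ in $V_\cF$. It is finite and surjective over $X$, and satisfies the hypotheses of (iii). Put $\cN=\nu_R(\cF\boxtimes\Lambda,Y)$. At a geometric generic point of an irreducible component of $R_Y$, we have the decomposition \eqref{formula}, from which we drop the zero terms. Its linear forms $f_i$ and the isomorphism itself are defined over a finite extension $K$ of the function field of this component. Let $T$ be the normalization of the component in $K$; it is finite over $R$.

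The sheaf $\cN|E_T$ is locally constant. By \ref{extend}, the $f_i$ extend to $R$-morphisms $f_i\colon T\to\chE$, and the decomposition holds on all of $E_T$. By \ref{facts}(d), the Fourier dual support of $\cN|E_T$ is the union of the graphs of the $f_i$. By (iii), it is also the inverse image of $S$.

As the component varies, the finitely many schemes $T$ cover $R$. So $S$ is the image of an $R$-morphism from a finite $R$-scheme to $\chE$. Such a morphism is finite, and its schematic image is a closed subscheme of $\chE$, finite over $R$, with underlying set $S$. This proves (i). \qed

\end{document}
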